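\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\begin{frontmatter}

\title{Absence of Power-Law Relaxation to Infinite Temperature in the Time-dependent Hartree-Fock Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of disordered fermion chains in the time-dependent Hartree-Fock (TDHF) approximation show power-law relaxation, which has been identified with the subdiffusion of the ergodic phase. We prove that, at infinite temperature, this cannot be the long-time behavior of TDHF. The results hold for every nonzero disorder and every interaction strength. For an infinite chain with random initial occupations, the site densities and nearest-neighbor correlators almost surely do not approach their thermal values as any power of time. No moment of the deviation decays as $t^{-b}$ with $b>1$, which excludes diffusive and subdiffusive scaling alike. For a chain of $L$ sites in the uniform ensemble of Slater determinants, the time-averaged imbalance coincides with that of the non-interacting Anderson insulator up to times $L^z$, for every $z$. The charge in half of the chain is conserved over the same times. The mechanism is self-limiting: transport is driven by the fluctuations of the self-energy, and its rate vanishes faster than any power of their amplitude.
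\end{abstract}

\end{frontmatter}

\section{Introduction}

Many-body localization (MBL) is the persistence of Anderson localization in an interacting system at finite energy density \cite{gmp,baa}. On the ergodic side of the MBL transition, numerical studies of one-dimensional (1D) systems find subdiffusion, with the relaxation length growing as $t^\beta$, $\beta<1/2$. This is commonly attributed to rare insulating (Griffiths) regions \cite{griffiths}. Exact simulations are restricted to small systems or short times, so the asymptotic regime has been sought with approximate methods.

A prominent one is the time-dependent Hartree-Fock (TDHF) approximation, applied to MBL by Weidinger, Gopalakrishnan and Knap \cite{wgk}. They found the same power law for staggered and random initial states, and a Thouless time scaling as $L^{1/\beta}$ with the length $L$. P\"opperl, Doggen, Karcher, Mirlin and Tikhonov \cite{pdkmt} extended the simulations to $t=10^5$. They concluded that TDHF always destroys MBL, and that it describes the ergodic phase by a power law with a saturated exponent $\beta<0.3$. These data were later compared with a theory of long-time tails \cite{memory}. Other numerical work found qualitative differences between mean-field and exact dynamics \cite{nandy,varma}. To our knowledge, the long-time limit of TDHF in a random chain at positive density has not been controlled analytically.

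A related question has been studied rigorously for classical nonlinear lattices. Normal-form barriers suppress transport for long times when hopping and nonlinearity are both small \cite{wz,mi}. De Roeck, Huveneers and Pro\'sniak \cite{dhp} treated the Klein-Gordon chain at fixed harmonic coupling and weak anharmonicity. The closest earlier result is due to De Roeck, Giacomin, Hannani and Huveneers \cite{dghh}: in chains without harmonic coupling, the maximum of a finite-energy wave packet decays more slowly than any power. We take from these works the central idea that a current is a time derivative plus a term of arbitrarily high order.

The goal of this paper is to decide whether TDHF can relax as a power law at fixed interaction, fixed hopping and positive density. We show that it cannot at infinite temperature, even for weak disorder. The wave-packet argument does not apply here, because there is no finite total mass and the level occupations do not control the off-diagonal elements of the density matrix. We use instead the fluctuations of charge in the initial state, together with an estimate that recovers the density matrix from the self-energy. We also prove the required bound on small denominators at arbitrary disorder.

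The results are stated in Sec.~\ref{sec:results} and derived in Sec.~\ref{sec:derivation} from three lemmas, which are proved in the appendices. The N\'eel state and the sharp domain wall of Ref.~\cite{pdkmt} are not at infinite temperature, and their asymptotics remains open (Sec.~\ref{sec:comparison}).

\section{Model and Method}

\subsection{Spinless fermions in a random potential}

We consider the model of Refs.~\cite{wgk,pdkmt},
\begin{equation}
H=\sum_x\Big[h_x\hat n_x-J\big(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x\big)+U\hat n_x\hat n_{x+1}\Big],
\end{equation}
with independent fields $h_x$ uniform on $[-W,W]$. Throughout, $J>0$, $W>0$ and $U\in\mathbb R$ are arbitrary and fixed, so conventions that differ by a factor in $U$ are included. We denote the single-particle Anderson Hamiltonian by $H_0$.

\subsection{Time-dependent Hartree-Fock approximation}

The one-body density matrix $g$, whose element $g_{xy}$ is the expectation of $c_y^\dagger c_x$, evolves according to
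\begin{equation}
\ii\partial_t g=[H_0+\Sigma(g),g],\qquad
\Sigma_{xx}=U(n_{x-1}+n_{x+1}),\qquad \Sigma_{x,x\pm1}=-Ug_{x,x\pm1}.
\label{eq:tdhf}
\end{equation}
Here $n_x=g_{xx}$, and all other elements of $\Sigma$ vanish. The right-hand side is locally Lipschitz in operator norm, and $g(t)$ is unitarily equivalent to $g(0)$. Hence Eq.~\eqref{eq:tdhf} has a unique global solution for any $0\le g(0)\le1$, also on the infinite chain.

The infinite-temperature state at filling $\nu\in[0,1]$ is $g=\nu$. Since $\Sigma(\nu)$ is a constant, the deviation $\gamma=g-\nu$ obeys Eq.~\eqref{eq:tdhf} as well, and $\|\gamma\|\le1$.

\subsection{Observables}

The self-energy drops out of the equation for the density, which gives
\begin{equation}
n_x(t)-n_x(0)=\Phi_{x-1}(t)-\Phi_x(t),\qquad \Phi_x(t)=\int_0^t j_x\,dt',\qquad j_x=2J\,\mathrm{Im}\,g_{x+1,x}.
\label{eq:cont}
\end{equation}
Thus $\Phi_x$ is the net charge transferred across the bond $(x,x+1)$. We measure the relaxation near the origin by
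\begin{equation}
\sigma(t)=\max_{|x|\le(\ln t)^2}\big(|n_x(t)-\nu|+|g_{x,x+1}(t)|\big).
\end{equation}
It involves exactly the quantities that make up the self-energy.

In a finite chain we use the density modes and their time averages,
\begin{equation}
O_f(t)=\sum_x f_x\,[n_x(t)-\nu],\qquad \overline O_f(T)=\frac1T\int_0^T O_f(t)\,dt,\qquad |f_x|\le1 .
\end{equation}
The choice $f_x=(-1)^x$ gives the imbalance, up to normalization. A step profile gives the mode probed by a domain wall.

Angular brackets $\langle\cdot\rangle$ denote the average over disorder and initial states, and $\langle\cdot\rangle_g$ the average over initial states alone.

\section{One-dimensional random system}
\label{sec:results}

\subsection{Long-time dynamics of random initial states}

We call an initial state of the infinite chain \emph{random with filling $\nu$} if two conditions hold:
\begin{itemize}
\item the joint law of $h$ and $g(0)$ is translation invariant;
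\item the excess charge $S_R=\sum_{x=1}^R[n_x(0)-\nu]$ satisfies $\mathbb P(|S_R|\le M)\to0$ as $R\to\infty$, for every $M$.
\end{itemize}
The main example is a product state in which sites are occupied independently with probability $\nu\in(0,1)$. Its energy density equals that of $g=\nu$.

A second example is the random version of the energy-space state of Ref.~\cite{pdkmt}, in which the eigenstates $\phi_\alpha$ of $H_0$ are occupied independently. Given $h$, the charge $S_R$ is then a sum of independent bounded terms. Its variance is at least $\nu(1-\nu)\sum_{x=1}^R\sum_\alpha\phi_\alpha(x)^4$, which diverges by the ergodic theorem, so the central limit theorem applies.

\begin{theorem}\label{thm:1}
Consider Eq.~\eqref{eq:tdhf} on the infinite chain.
\begin{enumerate}
\item[(a)] For almost every $h$, the following holds for every $\nu$ and every initial state. If $\sigma(t)=O(t^{-a})$ for some $a>0$, then each $\Phi_x(t)$ has a finite limit as $t\to\infty$.
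\item[(b)] For a random initial state, with probability one,
\begin{equation}
\limsup_{t\to\infty}\,t^a\sigma(t)=\infty\qquad\text{for every }a>0 .
\end{equation}
\item[(c)] For a random initial state, every $q\ge1$ and every $b>1$,
\begin{equation}
\limsup_{t\to\infty}\,t^b\,\big\langle|n_0(t)-\nu|^q+|g_{01}(t)|^q\big\rangle=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Let us compare this with the behavior expected of an ergodic chain with transport exponent $\beta>0$. There, $n_x(t)$ averages about $t^\beta$ initial occupations, and the deviation from equilibrium is of order $t^{-\beta/2}$. Its $q$-th moment then scales as $t^{-q\beta/2}$, which contradicts part (c) once $q>2/\beta$.

Rare regions could slow down the decay of the moments. Even in the Griffiths picture, however, the neighborhood of a given site in a given sample eventually relaxes as a power law. Part (b) excludes this too.

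\subsection{Imbalance and domain-wall mode in equilibrium}

We now take an open chain $-L/2<x\le L/2$ with $\nu L$ particles, where $L$ is even and $0<\nu<1$. The initial Slater determinant is drawn from the uniform (Haar) measure on projectors of rank $\nu L$, independently of $h$. This is the infinite-temperature ensemble of the TDHF flow. For a Hermitian matrix $A$, the standard covariance formula reads
\begin{equation}
\big\langle(\Tr A\gamma)^2\big\rangle_g=\nu(1-\nu)\,\frac{L\Tr A^2-(\Tr A)^2}{L^2-1}.
\label{eq:cov}
\end{equation}
The imbalance mode and the charge $N_-=\sum_{x\le0}n_x$ therefore have fluctuations of order unity.

\begin{theorem}\label{thm:2}
For every $z\ge1$ there are constants $C$ and $B$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\overline O{}_f^{\,U}$ and $\overline O{}_f^{\,0}$ be the time averages with and without interaction, for the same disorder and initial state. For all large $L$, all profiles $f$ and all $L\le T\le L^z$,
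\begin{equation}
\Big\langle\big[\overline O{}_f^{\,U}(T)-\overline O{}_f^{\,0}(T)\big]^2\Big\rangle\le\frac{C}{(\ln L)^4}.
\end{equation}
\item[(b)] For almost every $h$ and all sufficiently large $L$,
\begin{equation}
\sup_{0\le t\le L^z}\big\langle[N_-(t)-N_-(0)]^2\big\rangle_g\le C\,\frac{(\ln L)^B}{L}.
\end{equation}
\end{enumerate}
\end{theorem}

The quantity $\langle\overline O_f(T)^2\rangle$ is the time-averaged autocorrelation function of the mode $f$. Let $U=0$ and $\sum_xf_x=0$. Time averaging preserves the diagonal of $f$ in the eigenbasis of $H_0$, so Eq.~\eqref{eq:cov} gives
\begin{equation}
\big\langle\overline O{}_f^{\,0}(T)^2\big\rangle_g\ge\frac{\nu(1-\nu)}{L}\sum_\alpha\Big[\sum_xf_x\phi_\alpha(x)^2\Big]^2 .
\end{equation}
The right-hand side is the plateau of the Anderson insulator. By part (a), TDHF retains this plateau at any interaction strength. By part (b), the equilibrium Thouless time exceeds every power of $L$, so it cannot scale as $L^{1/\beta}$ with $\beta>0$.

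\subsection{Comparison to numerical results}
\label{sec:comparison}

The theorems are asymptotic. They do not conflict with data on a finite time interval, and we have no useful estimate of the crossover time. Theorem~\ref{thm:1} concerns site-resolved quantities. It does not bound the spatially averaged imbalance after a quench, nor does it assert that $\sigma(t)$ tends to zero.

The N\'eel state has zero interaction energy, compared with $U/4$ per site for $g=1/2$. For $U\neq0$ it can therefore only relax to a state of finite temperature. The mixing of a sharp domain wall also changes the interaction energy. Treating these cases would require an expansion around a nonuniform self-consistent state, which we have not achieved.

The following scaling argument is heuristic and is not used below. Suppose that the diffusion constant behaves as $\sigma^m$ and that $\sigma^2\sim t^{-\beta}$ by self-averaging. Then $\beta=2/(4+m)$, with no reference to rare regions. The value $m=4$ gives $\beta=1/4$, close to the saturation values $0.2$--$0.25$ reported in Ref.~\cite{pdkmt}. A fourth-power law is observed over a broad range in the Klein-Gordon chain, where it is known not to be asymptotic \cite{dhpnum}. In this language, our estimates say that the effective $m$ diverges as $\sigma\to0$.

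\section{TDHF and localization: derivation of the results}
\label{sec:derivation}

\subsection{Local estimates}

We work in a box $\Lambda=\{-\ell,\dots,\ell\}$ of $N=2\ell+1$ sites, with $\ell$ large. From now on, $E_\alpha$ and $\phi_\alpha$ are the eigenvalues and real normalized eigenvectors of the restriction $H_\Lambda$ of $H_0$. The center $x_\alpha$ is a site where $|\phi_\alpha|$ is maximal. Greek subscripts on a matrix refer to this basis.

\begin{lemma}[Regular boxes]\label{lem:reg}
There is $\lambda>0$, and for each integer $p\ge2$ there are $A$ and $C$, such that with probability at least $1-C\ell^{-2}$
\begin{align}
|\phi_\alpha(x)|&\le\ell^4e^{-2\lambda|x-x_\alpha|}&&\text{for all }\alpha,x,\label{eq:loc}\\
\Big|\sum_\alpha k_\alpha E_\alpha\Big|&\ge\ell^{-A}&&\text{for all }k\in\mathbb Z^N\text{ with }0<\sum_\alpha|k_\alpha|\le2p .\label{eq:den}
\end{align}
\end{lemma}

A box with these properties is called $p$-regular. By the Borel-Cantelli lemma, almost surely, for every $p$, all sufficiently large boxes centered at the origin are $p$-regular.

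We write $F\lesssim G$ if $F\le C\ell^BG$, with $C$ and $B$ depending only on $J,W,U,p$. The symbol $\cO(G)$ denotes a term whose modulus is $\lesssim G$. A level is \emph{central} if $|x_\alpha|\le\ell/2$. We set
\begin{equation}
r=\Big\lfloor\frac{\ell}{6(p+1)}\Big\rfloor,\qquad
\eta(t)=\max_{\alpha,\mu\ \text{central}}e^{-\lambda|x_\alpha-x_\mu|}\,|\gamma_{\alpha\mu}(t)|\le1 .
\end{equation}
The next two lemmas are deterministic. They hold for every solution of Eq.~\eqref{eq:tdhf}, on the infinite chain or on a finite chain whose end sites lie outside $\Lambda$.

\begin{lemma}[Approximate conservation laws]\label{lem:nf}
Let $\Lambda$ be $p$-regular.
\begin{enumerate}
\item[(a)] There is a polynomial $Y(\gamma)=\cO(\eta+e^{-\lambda r})$ such that
\begin{equation}
j_0=\partial_tY+\cO(\eta^{p+1}+e^{-\lambda r}).
\label{eq:current}
\end{equation}
\item[(b)] There are linear forms $D,u$ and polynomials $Q,Q'$ such that
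\begin{equation}
\gamma_{00}=D+Q+\partial_tu+\cO(e^{-\lambda r}),\qquad
\partial_t(D+Q')=\cO(\eta^{p+1}+e^{-\lambda r}).
\label{eq:density}
\end{equation}
The terms of $Q$ and $Q'$ have degrees between $2$ and $p$. All four polynomials involve only central levels and have coefficients $\cO(1)$. The form $D$ does not depend on $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Control by the self-energy]\label{lem:obs}
There is $\theta>0$, independent of $p$, with the following property. Let $\Lambda$ be $p$-regular and $e^{-\lambda\ell/4}\le s\le1$. Suppose that all elements $\gamma_{xx}$ and $\gamma_{x,x+1}$ in $\Lambda$ have modulus at most $s$ during the time interval $[t,t+s^{-1/2}]$. Then $\eta(t)\lesssim s^\theta$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:1}}

\paragraph{Part (a)}
Suppose that $\sigma(t)\le Ct^{-a}$ for large $t$. Choose $p\ge2$ with $a\theta(p+1)>1$. For a large integer $m$, take $\ell=\lfloor(m\ln2)^2\rfloor$ and $s=C2^{-am}$. The box is $p$-regular, and the hypotheses of Lemma~\ref{lem:obs} hold at all times $t\ge2^m$. Hence $\eta(t)\lesssim2^{-a\theta m}$ at these times.

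Integrating Eq.~\eqref{eq:current}, we obtain
\begin{equation}
\sup_{2^m\le t\le2^{m+1}}|\Phi_0(t)-\Phi_0(2^m)|\le C'm^{2B}\Big[2^{-a\theta m}+2^{m-a\theta(p+1)m}+2^me^{-\lambda r}\Big].
\end{equation}
Since $r$ is of order $m^2$, the right-hand side is summable over $m$. Therefore $\Phi_0(t)$ converges. Each $n_x(t)$ tends to $\nu$ by assumption, so Eq.~\eqref{eq:cont} shows that every $\Phi_x(t)$ converges.

\paragraph{Part (b)}
Let $\mathcal B$ be the event that, for all $x$, $n_x(t)\to\nu$ and $\Phi_x(t)$ has a finite limit $\Phi_x^\infty$. This event is translation invariant. Summing Eq.~\eqref{eq:cont} over $x=1,\dots,R$ gives
\begin{equation}
S_R=\Phi_R^\infty-\Phi_0^\infty\qquad\text{on }\mathcal B .
\end{equation}
On $\mathcal B$ the two terms on the right have the same distribution. Thus, for every $M$,
\begin{equation}
\mathbb P(\mathcal B)\le\mathbb P(|S_R|\le2M)+2\,\mathbb P\big(\mathcal B,\ |\Phi_0^\infty|>M\big).
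\end{equation}
Letting $R\to\infty$ and then $M\to\infty$ yields $\mathbb P(\mathcal B)=0$. By part (a), a power-law bound on $\sigma$ implies $\mathcal B$, up to a null set. This proves (b).

\paragraph{Part (c)}
Suppose that the moment is $O(t^{-b})$ with $b>1$, and put $\kappa=(b-1)/2$. Translation invariance gives $\langle\sigma(t)^q\rangle\le C(\ln t)^2t^{-b}$ for large $t$. Hence $\int_2^\infty t^\kappa\sigma(t)^q\,dt$ is almost surely finite.

The elements of $g$ have bounded time derivatives, and the window defining $\sigma$ grows with time. Therefore $\sigma(t')\ge\sigma(t)-C(t'-t)$ for $t'\ge t$, and
\begin{equation}
\sigma(t)^{q+1}\le C'\int_t^{t+1}\sigma(t')^q\,dt'=O(t^{-\kappa}).
\end{equation}
This contradicts part (b). \qed

\subsection{Proof of Theorem~\ref{thm:2}}

Take $\ell=\lfloor(\ln L)^2\rfloor$ and $p$ with $(p+1)/2\ge z+2$. Then $e^{-\lambda r}$ is smaller than any power of $1/L$. We use three standard properties of the Haar measure.
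\begin{enumerate}
\item It is the Liouville measure of the unitarily invariant symplectic form on projectors of given rank. Equation~\eqref{eq:tdhf} is Hamiltonian for this form, so the measure is invariant in time.
\item For a unit vector $v$, the number $v^\dagger gv$ has the beta distribution with parameters $\nu L$ and $(1-\nu)L$. By polarization, $\langle|\gamma_{\alpha\mu}|^k\rangle_g\le C_kL^{-k/2}$ for every $k$.
\item The Poincar\'e inequality on the unitary group \cite{meckes} gives $\mathrm{Var}_gF\le(C/L)\langle\|\nabla F\|_{\rm HS}^2\rangle_g$. Here $\nabla F$ is the matrix of derivatives with respect to the elements of $g$, and HS denotes the Hilbert-Schmidt norm.
\end{enumerate}

\paragraph{Part (b)}
We have $N_-(t)-N_-(0)=-\Phi_0(t)$. Integrate Eq.~\eqref{eq:current} and use the first two properties:
\begin{equation}
\langle\Phi_0(t)^2\rangle_g^{1/2}\lesssim L^{-1/2}+L^z\big(L^{-(p+1)/2}+e^{-\lambda r}\big)\lesssim L^{-1/2}.
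\end{equation}

\paragraph{Part (a)}
Call a site $x$ good if $\Lambda+x$ lies in the chain, avoids its end sites and is $p$-regular. The number $N_b$ of other sites satisfies $\langle N_b\rangle\le CL\ell^{-2}$. By Eq.~\eqref{eq:cov} and invariance, these sites contribute to $\overline O_f$ a term of variance at most $CN_b/L$.

For a good site we use Eq.~\eqref{eq:density} in the box $\Lambda+x$, marking the polynomials by a superscript $x$. Averaging over time gives
\begin{multline}
\overline{\gamma_{xx}}-D^x(0)=Q'^x(0)+\overline{Q^x-Q'^x}+\frac{u^x(T)-u^x(0)}{T}\\
+\cO\Big(\int_0^T\big[(\eta^x)^{p+1}+e^{-\lambda r}\big]dt\Big).
\label{eq:avg}
\end{multline}
We multiply by $f_x$, sum over good sites and estimate standard deviations. The last two terms contribute $\cO(L^{1/2}/T)$ and $\cO(L^{1+z-(p+1)/2})$. Both are $\cO(L^{-1/2})$.

For the remaining terms, note that $\nabla Q^x$ is supported in $\Lambda+x$ and has no constant part. Thus $\langle\|\nabla Q^x\|_{\rm HS}^2\rangle_g\lesssim1/L$. Each matrix element belongs to at most $N$ boxes, so
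\begin{equation}
\mathrm{Var}_g\sum_xf_xQ^x\le\frac{CN}{L}\sum_x\big\langle\|\nabla Q^x\|_{\rm HS}^2\big\rangle_g\lesssim\frac1L .
\end{equation}
The same holds for $Q'$. By invariance it holds at every time, and hence for time averages.

Thus $\overline O_f$ differs from $\sum_{x\ \rm good}f_xD^x(0)$ by a term of variance $\cO(1/L)+CN_b/L$. The sum is the same with and without interaction, and both time averages have mean zero. Subtracting them and averaging over $h$ proves the claim. \qed

\section{Summary}

We have analyzed TDHF dynamics in the 1D random chain at arbitrary disorder and interaction strength. The results are as follows.

\begin{enumerate}
\item If the self-energy approaches its infinite-temperature value as a power of time, then the net charge crossing any bond stays finite. The reason is that the current is a time derivative up to arbitrarily high order in the fluctuations.

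\item Random initial states can only become uniform through unbounded charge transfer. They therefore do not thermalize as a power law, with any exponent.

\item In the uniform ensemble of Slater determinants, the fluctuations are of order $L^{-1/2}$. All time-averaged density modes, including the imbalance, then behave as in the Anderson insulator for times up to any power of $L$.
\end{enumerate}

TDHF thus does not reproduce the long-time behavior expected of an ergodic chain at infinite temperature, even for weak disorder. The corresponding questions at finite temperature, in quasi-periodic potentials and in two dimensions remain open.

\appendix

\section{Regular boxes}

In this Appendix we prove Lemma~\ref{lem:reg}, in units where $J=1$. We use two published estimates, both uniform in $\Lambda$.
\begin{itemize}
\item The Kunz-Souillard bound \cite{ks,aw}: $\big\langle\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\big\rangle\le Ce^{-4\lambda|x-y|}$ for some $\lambda>0$.
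\item Minami's bound \cite{minami}: an interval $I$ contains two or more eigenvalues with probability at most $C(N|I|)^2$.
\end{itemize}
Sums of eigenvalues were studied in Ref.~\cite{fks}. We follow the gradient strategy that Klopp \cite{klopp} used for two eigenvalues. The method of Ref.~\cite{dhp} for an arbitrary number relies on the Klein-Gordon dispersion and does not apply here.

\subsection{Localization and level spacing}

By Markov's inequality and a union bound, $\sum_\alpha|\phi_\alpha(x)\phi_\alpha(y)|\le\ell^3e^{-2\lambda|x-y|}$ for all $x,y$, except with probability $C\ell^{-2}$. Taking $y=x_\alpha$ and using $|\phi_\alpha(x_\alpha)|\ge N^{-1/2}$ gives Eq.~\eqref{eq:loc}.

Next, cover the spectrum by $C/\delta$ overlapping intervals of length $2\delta$. Minami's bound shows that all level spacings are at least $\delta=\ell^{-4}$, except with probability $C\ell^{-2}$.

\subsection{Squares of solutions do not cancel}

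\paragraph{Claim}
For each $n$ there are $M$ and $C$ such that, for $0<\delta<1$, the following holds with probability at least $1-C\delta$ over $h_1,\dots,h_M$. Take any energies $e_1,\dots,e_n\in[-W-2,W+2]$ at mutual distances at least $\delta$, and any signs $\epsilon_i=\pm1$. Take any real solutions of
\begin{equation}
\psi_i(x+1)=(h_x-e_i)\psi_i(x)-\psi_i(x-1),\qquad1\le x\le M,
\label{eq:rec}
\end{equation}
normalized by $\max_i[\psi_i(0)^2+\psi_i(1)^2]=1$. Then $a(x)=\sum_i\epsilon_i\psi_i(x)^2$ satisfies
\begin{equation}
\max_{1\le x\le M+1}|a(x)|\ge\delta^{4n}.
\end{equation}

\paragraph{Proof}
We need an elementary bound. Let a polynomial have degree at most two in each of $d$ fields, and let $b$ be the largest modulus of its coefficients. Then its modulus is at most $\rho b$ with probability at most $C\rho^{1/(2d)}$. For $d=1$ this is the Remez inequality. For $d>1$, expand in the last variable and apply the induction hypothesis, with threshold $\rho^{(d-1)/d}b$, to the coefficient polynomial that contains $b$.

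First fix the energies, signs and initial values. Let $i$ be an index whose initial vector has unit length. Take $M=2n(24n^2+2)$, and divide the sites into blocks of length $2n$. The transfer matrices of Eq.~\eqref{eq:rec} and their inverses are bounded. Hence $|\psi_i|\ge c>0$ on at least one of any two adjacent sites, with $c$ depending only on $n$ and $W$.

Consider one block and condition on all earlier fields. If $|\psi_i|\ge c$ on its first site, call that site $y$. Otherwise let $y$ be its second site, and condition also on the first field of the block. In both cases $|\psi_i(y)|\ge c$.

Each $\psi_j(y+2n-1)$ is affine in each of $h_y,\dots,h_{y+2n-2}$, and these fields belong to the block. The derivative of a transfer matrix with respect to its field is the projector on the first component. It follows that the coefficient of $h_yh_{y+2}\cdots h_{y+2n-2}$ in $\psi_j(y+2n-1)$ is $\psi_j(y)\prod_{m=1}^{n-1}(h_{y+2m-1}-e_j)$. The coefficient of $h_y^2h_{y+2}^2\cdots h_{y+2n-2}^2$ in $a(y+2n-1)$ is therefore
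\begin{equation}
\sum_j\epsilon_j\,\psi_j(y)^2\prod_{m=1}^{n-1}(h_{y+2m-1}-e_j)^2 .
\end{equation}
Evaluate this polynomial with its $n-1$ variables equal to the energies $e_j$, $j\ne i$. Only the term $j=i$ survives, and its modulus is at least $c^2\delta^{2n-2}$. Since the energies are bounded, some coefficient of $a(y+2n-1)$ has modulus at least $c'\delta^{2n-2}$.

By the elementary bound with $d=2n-1$, the conditional probability that $|a(y+2n-1)|\le2\delta^{4n}$ is at most $C\delta^{1/2}$. Multiplying over the blocks gives
\begin{equation}
\mathbb P\big(\max_x|a(x)|\le2\delta^{4n}\big)\le C\delta^{12n^2+1}.
\end{equation}

It remains to make this uniform. The energies and initial values range over a bounded subset of $\mathbb R^{3n}$, on which $a(x)$ is Lipschitz uniformly in $h$. Choose a net of at most $C\delta^{-12n^2}$ admissible points, fine enough to approximate every $a(x)$ within $\delta^{4n}$. A union bound over the net and the signs proves the Claim. \qed

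\subsection{Small denominators}

Let $\delta=\ell^{-4}$. Apply the Claim, for each $n\le2p$, to every interval of the corresponding length $M$ in $\Lambda$. The total failure probability is at most $CN\delta\le C\ell^{-2}$.

Label the eigenvalues in increasing order. They are simple and depend smoothly on $h$. For $k$ as in Eq.~\eqref{eq:den}, put $F=\sum_\alpha k_\alpha E_\alpha$, so that
\begin{equation}
\partial F/\partial h_x=\sum_\alpha k_\alpha\phi_\alpha(x)^2 .
\end{equation}
Use the Claim for the solutions $|k_\alpha|^{1/2}\phi_\alpha$ with $k_\alpha\ne0$, in an interval that contains one of their centers. Before normalization, the corresponding initial vector has length at least $cN^{-1/2}$. Hence, when all spacings are at least $\delta$, some $x\in\Lambda$ satisfies
\begin{equation}
|\partial F/\partial h_x|\ge\zeta:=c'\delta^{8p}/N .
\end{equation}

Now fix $k$, $x$ and all fields except $h_x$. Let $\Omega$ be the set of values of $h_x$ for which this inequality holds and all spacings are at least $\delta$. Within distance $\rho=\zeta\delta/(16p)$ of $\Omega$, the spacings exceed $\delta/2$. Second-order perturbation theory then gives $|\partial^2F/\partial h_x^2|\le8p/\delta$, so that $|\partial F/\partial h_x|\ge\zeta/2$ there.

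Divide $[-W,W]$ into at most $C/\rho$ intervals of length at most $\rho$. On each interval that meets $\Omega$, the function $F$ is monotonic, and the set $\{|F|<\ell^{-A}\}$ has length at most $4\ell^{-A}/\zeta$. Summing over the intervals, over $x$ and over the at most $(2N+1)^{2p}$ vectors $k$, we obtain a probability at most
\begin{equation}
CN^{2p+1}\ell^{-A}\zeta^{-2}\delta^{-1}.
\end{equation}
This is below $C\ell^{-2}$ for large $A$, which proves Eq.~\eqref{eq:den}. \qed

\section{Approximate conservation laws}

In this Appendix we prove Lemma~\ref{lem:nf} by a Birkhoff normal form for the density matrix.

\subsection{Hamiltonian form of the equations}

The restriction of $\gamma$ to $\Lambda$ obeys
\begin{equation}
\ii\partial_t\gamma=[H_\Lambda+\Sigma_\Lambda(\gamma),\gamma]+R .
\label{eq:box}
\end{equation}
Here $\Sigma_\Lambda$ is the self-energy of the isolated box. The matrix $R$ has bounded elements and is confined to the rows and columns $\pm\ell$. Thus $R_{\alpha\mu}=\cO(1)$ always, and $R_{\alpha\mu}=\cO(e^{-\lambda\ell})$ for central $\alpha,\mu$.

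On polynomials in the elements of $\gamma$ we use the Lie-Poisson bracket
\begin{equation}
\{\gamma_{\alpha\mu},\gamma_{\alpha'\mu'}\}=-\ii\big(\delta_{\alpha\mu'}\gamma_{\alpha'\mu}-\delta_{\alpha'\mu}\gamma_{\alpha\mu'}\big).
\label{eq:bracket}
\end{equation}
Equation~\eqref{eq:box} then gives
\begin{equation}
\partial_tF=\{F,\cH\}+\mathcal RF,\qquad
\mathcal RF=-\ii\sum_{\alpha,\mu}R_{\alpha\mu}\frac{\partial F}{\partial\gamma_{\alpha\mu}},
\end{equation}
where $\cH=\cH_1+\cH_2$ and
\begin{equation}
\cH_1=\sum_\alpha E_\alpha\gamma_{\alpha\alpha},\qquad
\cH_2=U\sum_{x=-\ell}^{\ell-1}\big(\gamma_{xx}\gamma_{x+1,x+1}-\gamma_{x,x+1}\gamma_{x+1,x}\big).
\end{equation}

To a monomial $m=\prod_i\gamma_{\alpha_i\mu_i}$ we assign the vector $k_\alpha(m)=\sum_i(\delta_{\alpha\alpha_i}-\delta_{\alpha\mu_i})$, whose components sum to zero. For any numbers $c_\alpha$,
\begin{equation}
\Big\{\sum_\alpha c_\alpha\gamma_{\alpha\alpha},\,m\Big\}=\ii\,\big(c\cdot k(m)\big)\,m .
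\label{eq:charge}
\end{equation}
We call $m$ \emph{resonant} if $k(m)=0$. Resonant monomials include loops such as $\gamma_{\alpha\mu}\gamma_{\mu\kappa}\gamma_{\kappa\alpha}$, which are not functions of the occupations. We only need that they commute with all $\gamma_{\alpha\alpha}$.

The \emph{range} of a monomial is the diameter of the set of centers of its indices. Two monomials have a nonzero bracket only if they share an index. The range of their bracket is therefore at most the sum of their ranges.

Let $\|F\|$ be the sum of the moduli of the coefficients of $F$, with each monomial weighted by $\exp(\lambda\sum_i|x_{\alpha_i}-x_{\mu_i}|)$. Equation~\eqref{eq:bracket} and the triangle inequality give
\begin{equation}
\|\{F,G\}\|\le2\deg F\,\deg G\,\|F\|\,\|G\| .
\label{eq:norm}
\end{equation}
We always have $|F(\gamma)|\le\|F\|$. If $F$ involves only central levels and has no terms of degree below $d$, then $|F(\gamma)|\le\|F\|\eta^d$.

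For $|x-y|\le1$, expand $\gamma_{xy}=\sum_{\alpha,\mu}\phi_\alpha(x)\phi_\mu(y)\gamma_{\alpha\mu}$. By Eq.~\eqref{eq:loc}, the weighted coefficients are $\cO(e^{-\lambda|x-x_\alpha|-\lambda|y-x_\mu|})$. Discard the terms with $|x-x_\alpha|>r$ or $|y-x_\mu|>r$ in each factor of $\cH_2$. This defines a polynomial $\widetilde\cH_2$ of range at most $3r$, with
\begin{equation}
\|\widetilde\cH_2\|\lesssim1,\qquad\|\cH_2-\widetilde\cH_2\|\lesssim e^{-\lambda r}.
\label{eq:trunc}
\end{equation}

\subsection{Normal form}

For $\chi$ homogeneous of degree at least two, the map $\mathcal L_\chi F=\{F,\chi\}$ raises degrees. Hence $e^{\mathcal L_\chi}$ is defined on formal power series, where it is invertible and preserves the bracket.

Start from $\cH^{(1)}=\cH_1+\widetilde\cH_2$. For $n=2,\dots,p$, write the part of degree $n$ of $\cH^{(n-1)}$ as $\sum_ma_mm$, and set
\begin{equation}
\chi_n=\sum_{m:\,k(m)\ne0}\frac{\ii\,a_m}{k(m)\cdot E}\,m,\qquad\cH^{(n)}=e^{\mathcal L_{\chi_n}}\cH^{(n-1)} .
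\end{equation}
By Eq.~\eqref{eq:charge}, this step removes the nonresonant terms of degree $n$ and leaves the lower degrees unchanged. Thus $\cH^{(p)}=\mathcal T\cH^{(1)}$, with $\mathcal T=e^{\mathcal L_{\chi_p}}\cdots e^{\mathcal L_{\chi_2}}$, is resonant up to degree $p$.

By induction, Eqs.~\eqref{eq:den} and \eqref{eq:norm} show that all terms of degree $d\le p$ have norm $\lesssim1$. They have range at most $3r(d-1)$, because ranges and the numbers $d-1$ both add under brackets. The same bounds hold for $\chi_d$.

Now let $\Pi=\sum_\alpha c_\alpha\gamma_{\alpha\alpha}$ with $|c_\alpha|\le1$. Assume that $c_\alpha$ takes one value for all $x_\alpha<-r$ and one value for all $x_\alpha>r$. Let $K=\Pi+K_2+\dots+K_p$ be the part of $\mathcal T^{-1}\Pi$ of degree at most $p$. Then $\|K\|\lesssim1$.

The series $\{\mathcal T^{-1}\Pi,\cH^{(1)}\}=\mathcal T^{-1}\{\Pi,\cH^{(p)}\}$ has no terms of degree $p$ or lower. The same is therefore true of $\{K,\cH^{(1)}\}$, and so
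\begin{equation}
\{K,\cH^{(1)}\}=\{K_p,\widetilde\cH_2\}.
\label{eq:rem}
\end{equation}

Every term of $K-\Pi$ is a nested bracket that starts with some $\{\Pi,\chi_n\}$. By Eq.~\eqref{eq:charge}, a monomial of $\chi_n$ commutes with $\Pi$ if all its centers lie to the left of $-r$, or all to the right of $r$. The bound on ranges then confines the centers in $K_d$ to $|x|\le r+3r(d-1)$. Those in Eq.~\eqref{eq:rem} are confined to $|x|\le r+3rp\le\ell/2$. All these levels are central. Together with Eq.~\eqref{eq:trunc}, this gives
\begin{equation}
\{K,\cH\}=\cO(\eta^{p+1}+e^{-\lambda r}),\qquad K-\Pi=\cO(\eta^2),\qquad\mathcal R(K-\Pi)=\cO(e^{-\lambda\ell}).
\label{eq:K}
\end{equation}

\subsection{Current and density}

\paragraph{Part (a)}
Take $c_\alpha=1$ for $x_\alpha\le0$ and $c_\alpha=0$ otherwise. Let $P=\sum_{x=-\ell}^0\gamma_{xx}$, so that $\{P,\cH\}=-j_0$.

By orthonormality, the coefficient of $\gamma_{\alpha\mu}$ in $P-\Pi$ is $\pm\sum_x\phi_\alpha(x)\phi_\mu(x)$, where the sum runs over the side of the bond $(0,1)$ opposite to $x_\alpha$. On that side $|x-x_\alpha|\ge|x_\alpha|$. By Eq.~\eqref{eq:loc}, the weighted coefficient is $\cO(e^{-\lambda|x_\alpha|})$. By symmetry it is also $\cO(e^{-\lambda|x_\mu|})$. Hence
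\begin{equation}
P-\Pi=\cO(\eta+e^{-\lambda\ell/2}),\qquad\mathcal R(P-\Pi)=\cO(e^{-\lambda\ell/2}).
\end{equation}
Put $Y=K-P=(K-\Pi)-(P-\Pi)$. Then $Y=\cO(\eta+e^{-\lambda r})$ and $\partial_tY=j_0+\{K,\cH\}+\mathcal RY$. Equation~\eqref{eq:current} follows from Eq.~\eqref{eq:K}.

\paragraph{Part (b)}
Take $c_\alpha=\phi_\alpha(0)^2$ for $|x_\alpha|\le r$ and $c_\alpha=0$ otherwise. Put $D=\Pi$ and $Q'=K-\Pi$. Since $D$ involves only central levels, Eq.~\eqref{eq:K} gives the second relation in Eq.~\eqref{eq:density}. Next define
\begin{equation}
u=\ii\sum_{\substack{\alpha\ne\mu\\|x_\alpha|,|x_\mu|\le r}}\frac{\phi_\alpha(0)\phi_\mu(0)}{E_\alpha-E_\mu}\,\gamma_{\alpha\mu},\qquad Q=-\{u,\widetilde\cH_2\}.
\end{equation}
Then $\gamma_{00}=D+\{u,\cH_1\}+\cO(e^{-\lambda r})$ and $\partial_tu=\{u,\cH_1\}-Q+\cO(e^{-\lambda r})$. This is the first relation. The centers in $Q$ satisfy $|x|\le4r\le\ell/2$. \qed

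\section{Control by the self-energy}

In this Appendix we prove Lemma~\ref{lem:obs}. When the tridiagonal part of $\gamma$ is small, its upper triangle evolves almost freely on its own. Free evolution, however, cannot keep a sizable matrix triangular.

Let $X_{xy}=\gamma_{xy}$ for $y>x$ and $X_{xy}=0$ otherwise, with $x,y\in\Lambda$. Then $\gamma=X+X^\dagger+\cO(s)$ and $\Sigma_\Lambda(\gamma)=\cO(s)$. The commutator $[H_\Lambda,X^\dagger]$ vanishes above the diagonal. The commutator $[H_\Lambda,X]$ vanishes below the diagonal and is $\cO(s)$ on it. Equation~\eqref{eq:box} therefore gives
\begin{equation}
\ii\partial_tX=[H_\Lambda,X]+R'+\cO(s),
\end{equation}
where $R'$ is the strictly upper triangular part of $R$.

Call a level \emph{inner} if $|x_\alpha|\le3\ell/4$. For inner levels, $R'_{\alpha\mu}=\cO(s)$. For the other levels, $\phi_\alpha(x)=\cO(s)$ whenever $|x|\le5\ell/8$. Hence, for $|x|,|y|\le5\ell/8$ and $0\le\tau\le s^{-1/2}$,
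\begin{equation}
X_{xy}(t+\tau)=\sum_{\alpha,\mu\ \text{inner}}\phi_\alpha(x)\phi_\mu(y)\,e^{-\ii(E_\alpha-E_\mu)\tau}X_{\alpha\mu}(t)+\cO(s^{1/2}).
\end{equation}
The left-hand side vanishes for $x\ge y$. By Eq.~\eqref{eq:den}, the frequencies $E_\alpha-E_\mu$ with $\alpha\ne\mu$ are separated from each other and from zero by at least $\ell^{-A}$. Multiplying by $e^{\ii\omega\tau}$ and averaging over $\tau$ isolates each frequency $\omega$. For $x\ge y$ we obtain
\begin{align}
\phi_\alpha(x)\phi_\mu(y)X_{\alpha\mu}&=\cO(s^{1/2})\qquad(\alpha\ne\mu\text{ inner}),\label{eq:off}\\
\sum_{\kappa\ \text{inner}}\phi_\kappa(x)\phi_\kappa(y)X_{\kappa\kappa}&=\cO(s^{1/2}).\label{eq:diag}
\end{align}

Equation~\eqref{eq:diag} is symmetric in $x$ and $y$, so it holds for all $|x|,|y|\le5\ell/8$. Multiply it by $\phi_\alpha(x)\phi_\alpha(y)$ with $\alpha$ central, and sum over these sites. Orthonormality gives $X_{\alpha\alpha}=\cO(s^{1/2})$.

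In Eq.~\eqref{eq:off}, take $\alpha,\mu$ central and $x=x_\alpha$. Let $e^{C_1}$ bound the norms of the transfer matrices and their inverses, with $C_1\ge\lambda$. Propagating $\phi_\mu$ from its center shows that $|\phi_\mu(y)|\ge(2N)^{-1/2}e^{-C_1|x_\alpha-x_\mu|}$ for $y=x_\alpha$ or $y=x_\alpha-1$. Therefore, for all central $\alpha,\mu$,
\begin{equation}
|\gamma_{\alpha\mu}|\le|X_{\alpha\mu}|+|X_{\mu\alpha}|+\cO(s)\lesssim s^{1/2}e^{C_1|x_\alpha-x_\mu|}.
\end{equation}
Finally, $|\gamma_{\alpha\mu}|\le1$ implies $|\gamma_{\alpha\mu}|\le|\gamma_{\alpha\mu}|^{\lambda/C_1}$. This yields $\eta\lesssim s^\theta$ with $\theta=\lambda/(2C_1)$, which does not depend on $p$. \qed

\end{document}
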